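\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Every graph can be properly weighted]{Every graph can be properly weighted\\ for semi-supervised learning}
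\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laplacian learning degenerates when labels are scarce. The properly-weighted Laplacian of Calder and Slep\v cev repairs this for samples from a regular density, using weights tuned to the dimension. We prove that a repair exists on every graph. Given a weighted graph on a finite metric space, a labeled set, and $0<\delta\le1$, one can raise the weights on a $\delta$-fraction of the graph, without seeing the label values, so that harmonic extension increases Lipschitz constants by a factor $O(D/\sqrt\delta)$. Here $D$ is the doubling dimension of the labeled set, which is $O(\log k)$ for $k$ labels. For Euclidean data the factor is $O(\sqrt{D/\delta})$. Both bounds are sharp, and neither depends on the number of unlabeled points. These weights come from a fixed point theorem. We also give a convex program whose weights achieve $O(\sqrt{k/\delta})$, and prove that on random geometric graphs its estimators converge uniformly to a unique continuum limit.
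\end{abstract}

\keywords{semi-supervised learning, graph Laplacian, Lipschitz extension, harmonic measure, doubling dimension}
\maketitle

\section{Introduction}

Semi-supervised learning uses the geometry of a large unlabeled data set to make up for a shortage of labels. In graph-based methods the data points form the vertex set $V$ of a graph, and a label function $g$ is known on a subset $\Gamma$. Laplacian learning \cite{ZGL} extends the labels by solving
\begin{equation}\label{eq:LL}
\text{minimize }\ \E_w(u)=\sum_{xy\in E}w_{xy}|u(x)-u(y)|^2\quad\text{subject to }u=g\text{ on }\Gamma .
\end{equation}
The solution depends linearly on $g$, obeys the maximum principle, and follows the cluster structure recorded in the weights $w$.

With few labels and many unlabeled points, the solution is nearly constant apart from spikes at $\Gamma$ \cite{NSZ,ElA}. On a random geometric graph with length scale $\eps$ this happens when the labeled fraction is much smaller than $\eps^2$ \cite{CST}. One can avoid the spikes by using the $p$-Laplacian \cite{ElA,ST} or Lipschitz learning \cite{KRSS,BCR}, at the price of linearity. Poisson learning \cite{CCTS,BCMHY} keeps linearity, but replaces the constraint by point sources.

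A third remedy is to keep \eqref{eq:LL} and change the weights \cite{SOZ,CS,MC}. Calder and Slep\v cev \cite{CS} showed that multiplying them by roughly $\dist(x,\Gamma)^{-\alpha}$ gives a well-posed continuum limit exactly when $\alpha>d-2$. Their theorem concerns a fixed labeled set and independent samples from a density on a domain in $\R^d$ that is bounded above and below. Data met in practice need not have a density or a single dimension, and the graphs built on them are often sparse. The underlying question is therefore whether reweighting works without such a model, how much of the graph has to be changed, and how regular the estimator can be made.

\subsubsection*{Properly weighting an arbitrary graph}
We answer this question with matching upper and lower bounds. Start from any graph on a finite metric space $(V,\rho)$, any weights $w^0$, and any labeled set $\Gamma$. Theorem \ref{thm:main} gives weights $w\ge w^0$, which differ from $w^0$ on a $\delta$-fraction of the graph, such that for \emph{every} label function $g$ and \emph{every} edge $xy$ the solution of \eqref{eq:LL} satisfies
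\begin{equation}\label{eq:intro}
|u(x)-u(y)|\le \frac{CD}{\sqrt\delta}\,\Lip(g)\,\rho(x,y).
\end{equation}
Here $C$ is an absolute constant and $D$ is the doubling dimension of $\Gamma$. For Euclidean data, $D$ is replaced by $\sqrt D$. Thus a single Laplacian matches the Lipschitz constant of Lipschitz learning, for all label values at once, up to a factor that depends only on $\delta$ and the intrinsic dimension. Theorem \ref{thm:lower} shows that the dependence on $D$ and $\delta$ is optimal in both settings.

Here is the mechanism. We prove that for \emph{any} weights, the estimate \eqref{eq:intro} already holds in a weighted mean square sense, even when each edge is tested against its own worst label function. Spikes can form because the offending edges carry very little weight. Now raise the weights until the offending edges have been brought down to a common slope. The mean square estimate applies to the new weights too, and it limits the total weight that this can require. The weight $|x|^{1-d}$ in \cite{CS}, whose radial solution is a cone, is an explicit instance of such a constant slope.

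The result closest to ours is due to Goranci, Henzinger, R\"acke and Sricharan \cite{GHRS}. They combine Brouwer's theorem with the localization of electrical flows, proved in \cite{SRS} and sharpened by Gurel-Gurevich, Nachmias and Sachdeva (see \cite[Lemma 3]{GHRS}), to show that a single electrical flow is an $O(\log|V|)$-competitive oblivious routing. Gluing $\Gamma$ to a point, one can deduce weights for which harmonic extension loses a factor $O(\log|V|)$. That bound diverges in the large-data limit, and the weights bear no relation to $w^0$. Our passage from a mean square estimate to a uniform one follows the same fixed point principle. The main new ingredient is a mean square estimate that depends only on $\Gamma$.

Lee and Naor \cite{LN} constructed linear Lipschitz extension operators of norm $O(D)$, and of norm $O(\log k/\log\log k)$ for $k$ points. Their operators are built from random partitions and do not take the weights of a graph into account. Our theorem shows that the bound $O(D)$ is attained by the Dirichlet problem of any given network, after a small perturbation. Our mean square estimate has two halves, which parallel Ball's Markov type and cotype \cite{Ball}. One half uses the forward and backward martingales of Lyons and Zheng \cite{LZ}, as in the work on Markov type in \cite{NPSS,DLP}.

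\subsection{Model and definitions}\label{sec:model}
Let $(V,\rho)$ be a finite metric space and $E$ a set of unordered pairs of distinct points, called edges. For $e=xy$ write $\rho_e=\rho(x,y)$, and let $d_G$ be the path metric with these edge lengths. A \emph{weight} is a function $w:E\to[0,\infty)$ whose positive edges connect $V$. Its \emph{mass} is
\[
M(w)=\sum_{e\in E}w_e\rho_e^2 .
\]
For Euclidean data this is the Dirichlet energy of the identity map.

Fix $\Gamma\subset V$ with $k=|\Gamma|\ge2$. The solution of \eqref{eq:LL} is $u(x)=\langle g,\omega_x\rangle$, where the \emph{harmonic measure} $\omega_x=\omega_x^w$ is the law of the first point of $\Gamma$ visited by the $w$-random walk from $x$. For probability measures on $\Gamma$ let
\[
W_1(\nu,\nu')=\max\{\langle g,\nu-\nu'\rangle: g:\Gamma\to\R,\ \Lip(g)\le1\},
\]
where $\Lip$ refers to $\rho$. Define the \emph{stretch} of an edge $e=xy$, and the largest stretch, by
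\[
\sigma_e(w)=\frac{W_1(\omega_x,\omega_y)}{\rho_e},\qquad L(w)=\max_{e\in E}\sigma_e(w).
\]
Then $L(w)$ is the least constant for which
\begin{equation}\label{eq:lip}
|u(x)-u(y)|\le L(w)\Lip(g)\,d_G(x,y)\qquad\text{for all }g\text{ and all }x,y\in V .
\end{equation}
Testing against linear functionals shows that \eqref{eq:lip} also holds for labels in any normed space, which covers multi-class problems.

Let $\lambda$ be the least integer such that every closed ball of $(\Gamma,\rho)$ is covered by $\lambda$ closed balls of $\Gamma$ of half the radius. The \emph{doubling dimension} is $D=1+\log\lambda$. We call the data \emph{Euclidean} if $V$ is a subset of a Euclidean space, of any dimension, and $\rho$ is the induced distance. The letters $C,c$ denote positive absolute constants, except in Section \ref{sec:limit}.

\begin{remark}
Always $D\le1+\log k$. If $\Gamma\subset\R^d$ then $D\le Cd$, and if $\Gamma$ lies on a fixed compact manifold then $D$ is bounded independently of $k$.
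\end{remark}

\begin{remark}
One may take for $\rho$ the path metric of any graph with edge lengths. Then $\Lip(g)$ is the least Lipschitz constant of an extension of $g$, which is the value attained by Lipschitz learning. One may also let $E$ consist of all pairs, with $w^0=0$ on the pairs absent from the original graph. Then $d_G=\rho$, and reweighting may create edges.
\end{remark}

\subsection{Outline}
Section \ref{sec:mean} proves the mean square estimate for harmonic measure (Theorem \ref{thm:mean}). Section \ref{sec:reg} contains the main result (Theorem \ref{thm:main}), its consequences for learning, and the matching negative result (Theorem \ref{thm:lower}). In Section \ref{sec:conv} we choose the weights by a convex program, with a larger constant that is still independent of $|V|$ (Theorem \ref{thm:det}), and identify the continuum limit on random geometric graphs (Theorem \ref{thm:limit}). Appendix \ref{app} states two results quoted from the literature.

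\section{Analysis of harmonic measure}\label{sec:mean}

In this section $w$ is an arbitrary weight.

\begin{theorem}[Mean square estimate]\label{thm:mean}
There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:mean}
\sum_{xy\in E}w_{xy}\,W_1(\omega_x,\omega_y)^2\le K^2M(w),
\end{equation}
where $K=C_0D$ in general and $K=C_0\sqrt D$ for Euclidean data.
\end{theorem}

We compare both sides with the squared displacement of random walk excursions from $\Gamma$ to $\Gamma$. Each comparison costs at most a factor $CD$, and both rest on one martingale inequality.

\subsection{A maximal inequality}
The inequality concerns martingales grouped by dyadic scale. Its constant does not depend on the number of scales, and this is what keeps the size and aspect ratio of the graph out of \eqref{eq:mean}. The proof uses Burkholder's good-$\lambda$ method \cite{Bur}.

\begin{lemma}\label{lem:max}
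Let $(\F_t)_{t\ge0}$ be a filtration, and let $\xi_t$ be $\F_t$-measurable signs that are uniform on $\{\pm1\}$ given $\F_{t-1}$. Let $I$ be a finite set. Each $\alpha\in I$ has a radius $r_\alpha\in\{2^i:i\in\Z\}$, and at most $m$ indices have any one radius. Let $b_t(\alpha)$ and $a_t$ be $\F_{t-1}$-measurable with $|b_t(\alpha)|\le a_t$. Assume that almost surely $a_t=0$ for large $t$, and that $S^2=\sum_ta_t^2$ is integrable. Put $N(\alpha)=\sum_{t\ge1}\xi_tb_t(\alpha)$. Then every random index $\alpha$, which may depend on the whole process, satisfies
\begin{equation}\label{eq:max}
\EE\big[r_\alpha|N(\alpha)|\big]\le C\sqrt{\log(2m)}\;(\EE r_\alpha^2)^{1/2}(\EE S^2)^{1/2}.
\end{equation}
The index may be left undefined on an event, where we set $r_\alpha=N(\alpha)=0$.
\end{lemma}

\begin{proof}
Let $N_t(\alpha)$ be the partial sums. For $r\ge0$ define
\[
\phi_r(\alpha)=\max\{r^{3/2}r_\alpha^{-1/2},\ r^{1/2}r_\alpha^{1/2}\}.
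\]
This is increasing in $r$, with $\phi_r\ge r$ and $\phi_{9r}\ge3\phi_r$. Let $Y$ be the least $r$ such that $|N_t(\alpha)|\le\phi_r(\alpha)$ for all $t$ and $\alpha$. Since $Y\le\max_{t,\alpha}|N_t(\alpha)|$, Doob's inequality gives $\EE Y^2<\infty$. Set $\beta=\log(1296m)$ and $h=(2\beta)^{-1/2}\le1$. We claim that
\begin{equation}\label{eq:good}
\P(Y>9r,\ S\le hr)\le\tfrac1{162}\P(Y>r)\qquad\text{for all }r>0.
\end{equation}

Let $T$ be the first time at which $|N_T(\alpha)|>\phi_r(\alpha)$ for some $\alpha$, so that $\{T<\infty\}=\{Y>r\}$. Define $N'_t$ like $N_t$, but with $b_t$ replaced by $0$ whenever $\sum_{s\le t}a_s^2>h^2r^2$. These coefficients are predictable, their squares sum to at most $h^2r^2$, and $N'=N$ on $\{S\le hr\}$. On the event in \eqref{eq:good} we have $|N_T(\alpha)|\le\phi_r(\alpha)+hr\le2\phi_r(\alpha)$ for all $\alpha$. Hence
\[
|N'_t(\alpha)-N'_T(\alpha)|>\phi_r(\alpha)\quad\text{for some }t>T\text{ and some }\alpha .
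\]
The inequality $\cosh x\le e^{x^2/2}$ gives the usual exponential supermartingales. By their maximal inequality, the conditional probability of the last event given $\F_T$ is at most
\[
\sum_\alpha2\exp\Big(-\frac{\phi_r(\alpha)^2}{2h^2r^2}\Big)
=\sum_\alpha2e^{-\beta\max\{r/r_\alpha,\,r_\alpha/r\}}
\le4m\sum_{j\ge0}e^{-\beta2^j}\le8me^{-\beta}=\frac1{162}.
\]
This proves \eqref{eq:good}.

Integrating against $2r\,dr$ gives $\EE Y^2/81\le\EE Y^2/162+\EE S^2/h^2$, so $\EE Y^2\le324\beta\,\EE S^2$. By Young's inequality,
\[
r_\alpha|N(\alpha)|\le Y^{3/2}r_\alpha^{1/2}+Y^{1/2}r_\alpha^{3/2}\le Y^2+r_\alpha^2 .
\]
Apply these bounds with $a_t$ and $b_t$ multiplied by $s>0$. We obtain
\[
s\,\EE\big[r_\alpha|N(\alpha)|\big]\le324\beta s^2\,\EE S^2+\EE r_\alpha^2,
\]
and optimizing in $s$ gives \eqref{eq:max}.
\end{proof}

\subsection{Estimates along excursions}
Write $\deg(x)=\sum_{e\ni x}w_e$, and name the endpoints of each edge $e^+$ and $e^-$. We use a lazy walk $x_0,e_1,x_1,e_2,\dots$. From $x_{t-1}$ it picks an incident edge $e_t$ with probability $w_{e_t}/\deg(x_{t-1})$. It then takes $x_t$ to be $e_t^+$ or $e_t^-$ according to a fair sign $\xi_t$. Laziness does not affect harmonic measure. Let $\F_t$ be generated by the walk up to and including $e_{t+1}$.

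For a starting point $o\in\Gamma$, let $\P_o$ be the law of the walk and set
\[
\tau=\min\{t\ge1:x_t\in\Gamma\},\qquad \gamma=(x_0,e_1,\dots,e_\tau,x_\tau),\qquad R=\rho(x_0,x_\tau).
\]
The time $\tau$ has exponential tails, and $\{t\le\tau\}\in\F_{t-1}$. Define the excursion measure $\Q=\sum_{o\in\Gamma}\deg(o)\P_o$. We write $\Q[\,\cdot\,]$ for its integral, and $\bar\gamma$ for the reversal of $\gamma$.

\begin{lemma}\label{lem:exc}
The $\Q$-law of $\gamma$ is invariant under reversal, and for every $F:E\to\R$
\begin{equation}\label{eq:occ}
\Q\Big[\sum_{t=1}^\tau F(e_t)\Big]=2\sum_{e\in E}w_eF(e).
\end{equation}
\end{lemma}

\begin{proof}
An initial segment $(x_0,e_1,\dots,x_t)$ of an excursion has $\Q$-measure
\[
\prod_{s=1}^t\frac{w_{e_s}}2\ \prod_{s=1}^{t-1}\frac1{\deg(x_s)} .
\]
For a complete excursion this is symmetric under reversal. If $x_t=x\notin\Gamma$, it equals $\deg(x)$ times the probability that the walk from $x$ follows the reversed segment to its first visit to $\Gamma$. Summing over segments shows that the number of times $0\le t<\tau$ with $x_t=x$ has $\Q$-integral $\deg(x)$. The same holds for $x\in\Gamma$, where only $t=0$ counts. Each endpoint of $e$ therefore contributes $w_eF(e)$ to \eqref{eq:occ}.
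\end{proof}

The first comparison says that the harmonic measure seen from the walk has little quadratic variation in $W_1$, unless the excursion ends far away.

\begin{proposition}\label{prop:A}
Let $s_e=W_1(\omega_{e^+},\omega_{e^-})$. For every $o\in\Gamma$,
\[
\EE_o\sum_{t=1}^\tau s_{e_t}^2\le CD\,\EE_oR^2 .
\]
\end{proposition}

\begin{proof}
Choose $1$-Lipschitz functions $f_e$ on $\Gamma$ with $f_e(o)=0$ and $\langle f_e,\omega_{e^+}-\omega_{e^-}\rangle=s_e$. Put
\[
S^2=\sum_{t=1}^\tau s_{e_t}^2,\qquad X(z)=\sum_{t=1}^\tau\xi_ts_{e_t}f_{e_t}(z)\quad(z\in\Gamma).
\]
On $\{t\le\tau\}$, the law of $x_\tau$ given the walk up to $x_t$ is $\omega_{x_t}$. Therefore $\EE_o[\xi_tf_{e_t}(x_\tau)\mid\F_{t-1}]=s_{e_t}/2$ on this event, and
\begin{equation}\label{eq:dual}
\EE_oX(x_\tau)=\tfrac12\EE_oS^2 .
\end{equation}

We bound the left side by chaining. For $i\in\Z$ and $j\ge0$, choose $A_{i,j}\subset\Gamma$ with at most $\lambda^j$ points, such that the balls of radius $2^{i-j}$ around them cover $B(o,2^i)\cap\Gamma$. Take $A_{i,0}=\{o\}$. For $z\in\Gamma\setminus\{o\}$, define $i=i(z)$ by $2^{i-1}<\rho(o,z)\le2^i$, and let $\pi_jz$ be a nearest point of $A_{i,j}$. Then $\pi_0z=o$, $\pi_jz=z$ for large $j$, and
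\[
\rho(\pi_{j-1}z,\pi_jz)\le3\cdot2^{i-j}.
\]

Fix $j\ge1$. Take as indices the distinct triples $\alpha_j(z)=(i(z),\pi_{j-1}z,\pi_jz)$, with radius $2^{i(z)}$. At most $\lambda^{2j}$ of them have a given radius. Define
\[
a_t=1_{\{t\le\tau\}}s_{e_t},\qquad b_t(i,y,y')=a_t\,\frac{f_{e_t}(y')-f_{e_t}(y)}{3\cdot2^{i-j}} .
\]
These satisfy the hypotheses of Lemma \ref{lem:max}. Call the resulting sums $N^j$. Telescoping gives
\[
X(z)=\sum_{j\ge1}3\cdot2^{-j}\,r_{\alpha_j(z)}N^j(\alpha_j(z)),\qquad r_{\alpha_j(z)}\le2\rho(o,z).
\]
Apply Lemma \ref{lem:max} to the random index $\alpha_j(x_\tau)$, left undefined when $x_\tau=o$. Since $X(o)=0$, we find
\[
\EE_oX(x_\tau)\le C\sum_{j\ge1}2^{-j}\sqrt{jD}\;(\EE_oR^2)^{1/2}(\EE_oS^2)^{1/2}.
\]
Combining this with \eqref{eq:dual} proves the claim.
\end{proof}

The second comparison bounds the displacement. Here reversibility is essential.

\begin{proposition}\label{prop:B}
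We have $\Q[R^2]\le CD\,M(w)$. For Euclidean data, $\Q[R^2]\le2M(w)$.
\end{proposition}

\begin{proof}
For a function $f$ on $V$ set
\[
N^f(\gamma)=\sum_{t=1}^\tau\Big(f(x_t)-\frac{f(e_t^+)+f(e_t^-)}2\Big)=\sum_{t=1}^\tau\xi_t\,\frac{f(e_t^+)-f(e_t^-)}2 .
\]
In the first sum, reversing the path replaces $x_t$ by $x_{t-1}$. Hence
\begin{equation}\label{eq:LZ}
f(x_\tau)-f(x_0)=N^f(\gamma)-N^f(\bar\gamma).
\end{equation}
For Euclidean data take $f$ to be the identity. Orthogonality of martingale increments and \eqref{eq:occ} give $\Q[|N^f|^2]=M(w)/2$. Reversal invariance then gives $\Q[R^2]\le2M(w)$.

In general, let $A_i$ be a maximal subset of $\Gamma$ with mutual distances greater than $2^{i-3}$. A ball of $\Gamma$ of radius $2^{i+1}$ is covered by $\lambda^5$ balls of radius $2^{i-4}$, so it contains at most $\lambda^5$ points of $A_i$. When $R>0$, define $i$ by $2^{i-1}<R\le2^i$ and put
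\[
Y(\gamma)=2^i\max\big\{|N^{\rho(\cdot,z)}(\gamma)|:z\in A_i,\ \rho(z,x_0)\le2^{i+1}\big\}.
\]
Put $Y=0$ when $R=0$.

For $R>0$ choose $z\in A_i$ with $\rho(z,x_\tau)\le2^{i-3}<R/4$. This point is admissible in the definitions of both $Y(\gamma)$ and $Y(\bar\gamma)$, and $\rho(x_0,z)-\rho(x_\tau,z)\ge R/2$. By \eqref{eq:LZ},
\[
R^2/2\le Y(\gamma)+Y(\bar\gamma),\qquad\text{so}\qquad\Q[R^2]\le4\Q[Y].
\]
Under $\P_o$, apply Lemma \ref{lem:max} to the pairs $(i,z)$ with $z\in A_i\cap B(o,2^{i+1})$, where $i$ ranges over its finitely many possible values. The radius of $(i,z)$ is $2^i$, and we take $m=\lambda^5$ and $a_t=1_{\{t\le\tau\}}\rho_{e_t}$. Choosing the maximizing pair as the random index gives
\[
\EE_oY\le C\sqrt D\,(\EE_oR^2)^{1/2}\Big(\EE_o\sum_{t=1}^\tau\rho_{e_t}^2\Big)^{1/2}.
\]
Multiply by $\deg(o)$ and sum over $o$. By the Cauchy--Schwarz inequality and \eqref{eq:occ},
\[
\Q[R^2]\le C\sqrt D\;\Q[R^2]^{1/2}M(w)^{1/2}.\qedhere
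\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By \eqref{eq:occ} and Proposition \ref{prop:A}, $2\sum_ew_es_e^2\le CD\,\Q[R^2]$. Now apply Proposition \ref{prop:B}.
\end{proof}

\section{Lipschitz regularity after reweighting}\label{sec:reg}

Fix a weight $w^0$ and $\delta>0$. The admissible reweightings form the compact convex set
\[
\W=\{w:\ w\ge w^0,\ M(w)\le(1+\delta)M(w^0)\}.
\]
The following is our main result.

\begin{theorem}[Proper weights]\label{thm:main}
Let $K=C_0D$, or $K=C_0\sqrt D$ for Euclidean data. There exists $w\in\W$ such that
\begin{equation}\label{eq:main}
L(w)\le L_*:=K\sqrt{1+1/\delta}.
\end{equation}
Moreover, the set $B=\{e:w_e\ne w^0_e\}$ of modified edges satisfies
\begin{equation}\label{eq:few}
\sum_{e\in B}w_e\rho_e^2\le\delta M(w^0),
\end{equation}
and $\sigma_e(w)=L_*$ for every $e\in B$.
\end{theorem}

By \eqref{eq:few}, the modified edges carry at most a $\delta$-fraction of the original mass. If all edges have the same value of $w_e^0\rho_e^2$, then at most $\delta|E|$ edges change.

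\begin{proof}
Choose $b_e>\delta M(w^0)/\rho_e^2$, and consider the box $\prod_e[w^0_e,w^0_e+b_e]$. The Dirichlet problem is uniquely solvable at each point of the box, so $\sigma_e$ is continuous there. Map $w$ to the nearest point of the box to the vector
\[
\big(w_e+\sigma_e(w)-L_*\big)_{e\in E}.
\]
By Brouwer's theorem this map has a fixed point $w$. At the fixed point,
\begin{equation}\label{eq:compl}
w_e>w^0_e\ \Rightarrow\ \sigma_e(w)\ge L_*,\qquad\quad w_e<w^0_e+b_e\ \Rightarrow\ \sigma_e(w)\le L_* .
\end{equation}
Let $M_B$ be the left side of \eqref{eq:few}. The first implication and Theorem \ref{thm:mean} give
\[
L_*^2M_B\le\sum_ew_e\rho_e^2\,\sigma_e(w)^2\le K^2M(w)\le K^2\big(M(w^0)+M_B\big).
\]
This rearranges to \eqref{eq:few}. In particular $w\in\W$, and no coordinate of $w$ reaches $w^0_e+b_e$. The remaining claims follow from \eqref{eq:compl}.
\end{proof}

The reweighted estimator is accurate at every labeling rate, and it still respects the cluster structure of the original graph.

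\begin{corollary}\label{cor:learn}
Let $w$ be given by Theorem \ref{thm:main}. Let $f:V\to\R$ be any function, and let $u$ solve \eqref{eq:LL} with $g=f|_\Gamma$. Then
\begin{align}
|u(x)-f(x)|&\le(L_*+1)\Lip(f)\,d_G(x,\Gamma)\qquad\text{for all }x\in V,\label{eq:err}\\
\E_{w^0}(u)&\le\E_{w^0}(f)+\delta M(w^0)\Lip(f)^2.\label{eq:clus}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{eq:err}, compare $x$ with a $d_G$-nearest label, using \eqref{eq:lip} and $\rho\le d_G$. For \eqref{eq:clus}, note that
\[
\E_{w^0}(u)\le\E_w(u)\le\E_w(f)\le\E_{w^0}(f)+\big(M(w)-M(w^0)\big)\Lip(f)^2.\qedhere
\]
\end{proof}

\begin{remark}
Consider any sequence of graphs with $\delta$ fixed and $D$ bounded. This includes every sequence with a fixed number of labels, and every sequence on a fixed compact manifold. Then the constant in \eqref{eq:lip} stays bounded, so spikes cannot form. If $\rho=d_G$, the estimate \eqref{eq:err} is also optimal among all methods up to the factor $L_*+1$. Indeed, the $1$-Lipschitz functions $\pm d_G(\cdot,\Gamma)$ have the same labels.
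\end{remark}

\subsection{The negative result}
Both bounds in Theorem \ref{thm:main} have the right order, jointly in $D$ and $\delta$.

\begin{theorem}\label{thm:lower}
Let $m\ge300$ be an integer and $0<\delta\le10^{-5}$. There are two examples with $|\Gamma|\le2^m$, and hence $D\le1+m$, with the following properties.
\begin{enumerate}
\item In the first, $\rho=d_G$ and $L(w)\ge c\,m/\sqrt\delta$ for every $w\in\W$.
\item In the second, $V\subset\R^m$ is Euclidean and $L(w)\ge c\sqrt{m/\delta}$ for every $w\in\W$.
\end{enumerate}
\end{theorem}

We attach a distant label to each vertex of a graph of large girth, in the spirit of the magnified expanders of Naor and Rabani \cite{NR}. The budget forces the walk to wander for about $m$ steps before it reaches a label. A short segment inserted in each edge produces the factor $\delta^{-1/2}$.

\begin{proof}
The proof has four steps.

1. \emph{Construction.} Set
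\[
T=\lfloor m/300\rfloor,\qquad r=64T,\qquad h=\sqrt{2520\,\delta}<\tfrac12 .
\]
By Theorem \ref{thm:ES} there is a connected cubic graph $H$ of girth at least $4r+3$ with $n\le2^{m-1}$ vertices. Let $d_H$ be its graph distance. Replace each edge $e=xy$ of $H$, oriented arbitrarily, by a \emph{long} edge $xv_e$ and a \emph{short} edge $v_ey$, both of weight $2$. Join each $x\in H$ to a new vertex $t_x$ by a \emph{pendant} edge of weight $1/T$. This defines $w^0$. Let $\Gamma=\{t_x:x\in H\}$.

In the first example, $\rho$ is the path metric in which long, short and pendant edges have lengths $1-h$, $h$ and $\sqrt T$.

For the second, choose points $p_x$ in the ball of radius $3$ about the origin of $\R^{m-1}$, with mutual distances greater than $1$. This is possible because a maximal $\frac32$-separated subset of that ball has at least $2^{m-1}$ points. Place $x$ at $(p_x,0)$, $v_e$ at $(hp_x+(1-h)p_y,0)$, and $t_x$ at $\sqrt T(p_x,1)$. After a small generic perturbation of the $p_x$, all these points are distinct.

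In both examples, long edges have length in $[h,6]$, short edges in $[h,6h]$, and pendant edges in $[\sqrt T,6\sqrt T]$. Thus $M(w^0)\le252n$ and $\delta M(w^0)\le h^2n/10$.

2. \emph{Reduction to $H$.} Fix $w\in\W$. Write $a_e$, $b_e$ and $\kappa_x$ for its long, short and pendant weights, and let $c_e=a_eb_e/(a_e+b_e)$. The budget gives $\sum_e(a_e+b_e-4)\le n/10$. Since $1\le c_e\le(a_e+b_e)/4$, we have
\begin{equation}\label{eq:bud}
\sum_e(c_e-1)\le\frac n{40},\qquad\sum_eb_e\le4n,\qquad\kappa_x\ge\frac1T,\qquad\sum_x\kappa_x\le\frac{2n}T .
\end{equation}
Here and below, sums run over edges or vertices of $H$. Harmonicity at $v_e$ gives $c_e(\omega_x-\omega_y)=b_e(\omega_{v_e}-\omega_y)$, so
\begin{equation}\label{eq:short}
\Sigma:=\sum_{e=xy}c_eW_1(\omega_x,\omega_y)\le24\,hn\,L(w).
\end{equation}
Identify $t_z$ with $z$. Harmonicity at $x\in H$ reads
\[
\sum_{y\sim x}c_{xy}(\omega_y-\omega_x)=\kappa_x(\omega_x-1_x).
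\]
Given a function $\phi$ with $\phi(0)=0$, pair this identity with $F_x=\phi(d_H(x,\cdot))$ and sum over $x$. The result is
\begin{equation}\label{eq:id}
\sum_x\kappa_x\langle F_x,\omega_x\rangle=\sum_{e=xy}c_e\langle F_x-F_y,\omega_y-\omega_x\rangle .
\end{equation}
If $\phi$ is $1$-Lipschitz, each pairing on the right has absolute value at most $\|\omega_x-\omega_y\|_{\ell^1}\le2$.

3. \emph{The walk travels a distance of order $T$.} Taking $\phi(j)=j$ in \eqref{eq:id} and using \eqref{eq:bud} gives $\sum_x\langle d_H(x,\cdot),\omega_x\rangle\le4nT$. Hence
\begin{equation}\label{eq:tail}
\sum_x\omega_x\{z:d_H(x,z)\ge r\}\le n/16 .
\end{equation}
Next take $\phi(j)=\min\{j,r\}$, and call the left side of \eqref{eq:id} $J$. Replacing every $c_e$ by $1$ changes the right side by at most $n/20$, and turns it into
\[
\sum_x\Big\langle\sum_{y\sim x}(F_y-F_x),\ \omega_x\Big\rangle .
\]
If $d_H(x,z)<r$, the girth bound shows that at least two neighbors of $x$ are farther from $z$ than $x$ is. The inner sum is then at least $1$ at $z$. At every other $z$ it is at least $-3$. By \eqref{eq:tail},
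\begin{equation}\label{eq:J}
J\ge n-\frac{4n}{16}-\frac n{20}\ge\frac n2 .
\end{equation}

4. \emph{Conclusion.} In the Euclidean example, distinct labels are at least $\sqrt T$ apart. Thus $W_1(\omega_x,\omega_y)\ge\frac12\sqrt T\|\omega_x-\omega_y\|_{\ell^1}$. By \eqref{eq:id} and \eqref{eq:J}, $\Sigma\ge n\sqrt T/4$. Now \eqref{eq:short} gives $L(w)\ge\sqrt T/(96h)$, which proves (2).

In the first example, define $\phi$ by $\phi(0)=0$ and
\[
\phi(j+1)-\phi(j)=\psi(j):=\min\big\{j+\tfrac12,\ (2r-j-\tfrac12)_+\big\}.
\]
Then $\phi(j)\ge\frac12\min\{j,r\}^2$. Fix an edge $xy$ of $H$, and put $j(z)=\min\{d_H(x,z),d_H(y,z)\}$. The function $F_x-F_y$ vanishes where $j(z)\ge2r$. The set $\{j(z)\le2r\}$ induces a tree, on which $F_x-F_y$ equals $\psi(j(z))$ on the side of $y$ and $-\psi(j(z))$ on the side of $x$. Since $\psi$ is $1$-Lipschitz and $\psi(0)=\frac12$, the function $F_x-F_y$ is $1$-Lipschitz for $d_H$. It is therefore $1$-Lipschitz for $\rho$ on $\Gamma$. By \eqref{eq:id}, the Cauchy--Schwarz inequality, \eqref{eq:bud} and \eqref{eq:J},
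\[
\Sigma\ge\frac12\sum_x\kappa_x\big\langle\min\{d_H(x,\cdot),r\}^2,\omega_x\big\rangle\ge\frac{J^2}{2\sum_x\kappa_x}\ge\frac{nT}{16}.
\]
By \eqref{eq:short}, $L(w)\ge T/(384h)$, which proves (1).
\end{proof}

\begin{remark}
Sharpness refers to reweightings in $\W$. If all weights are allowed, Theorem \ref{thm:main} with $\delta=1$ gives $L(w)\le C\log k$. The lower bound $c\sqrt{\log k}$ of \cite{NR}, which applies to every linear extension operator, holds in the worst case. We do not determine the order of this unconstrained problem.
\end{remark}

\section{Convex weights and discrete to continuum convergence}\label{sec:conv}

The proof of Theorem \ref{thm:main} does not provide an efficient algorithm, and we do not know one that attains \eqref{eq:main}. The corresponding question for routing is posed in \cite{GHRS}. When $k$ is fixed, as in \cite{CS}, a convex program suffices.

\subsection{Weights of maximal determinant}
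Write $\Gamma=\{z_0,\dots,z_{k-1}\}$. Let $\mathbf e_1,\dots,\mathbf e_{k-1}$ be the standard basis of $\R^{k-1}$, and let $\mathbf e_0=0$. Call a map $U$ into $\R^{k-1}$ \emph{admissible} if $U(z_j)=\mathbf e_j$ for all $j$. Let $U^w$ be the admissible $w$-harmonic map. The solution of \eqref{eq:LL} is then
\begin{equation}\label{eq:uU}
u=g(z_0)+a\cdot U^w,\qquad a_j=g(z_j)-g(z_0).
\end{equation}
With $\nabla_eU=U(e^+)-U(e^-)$, the Dirichlet-to-Neumann matrix is
\[
\Lambda(w)=\sum_ew_e\,(\nabla_eU^w)(\nabla_eU^w)^{\top}.
\]
It is positive definite, and $a^\top\Lambda(w)a=\E_w(u)$ is a minimum of linear functions of $w$. Hence $\log\det\Lambda(w)$ is concave. We consider the problem
\begin{equation}\label{eq:det}
\text{maximize }\log\det\Lambda(w)\ \text{ over }w\in\W .
\end{equation}
Its only parameter is $\delta$, and it involves neither the label values nor a dimension. It is a $D$-optimal design problem, and the next proof uses the optimality argument of Kiefer and Wolfowitz \cite{KW}.

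\begin{theorem}\label{thm:det}
Every maximizer $w$ of \eqref{eq:det} satisfies $L(w)\le\sqrt{(k-1)(1+1/\delta)}$.
\end{theorem}

\begin{proof}
Since $U^w$ minimizes energy, $\partial\Lambda/\partial w_e=(\nabla_eU^w)(\nabla_eU^w)^\top$. The partial derivatives of the objective are therefore $q_e=(\nabla_eU^w)^\top\Lambda(w)^{-1}\nabla_eU^w$. Optimality gives
\begin{equation}\label{eq:KW}
\max_{w'\in\W}\sum_ew'_eq_e=\sum_ew_eq_e=k-1 .
\end{equation}
Let $w'$ spend the whole budget on one edge $e$. This yields $\delta M(w^0)q_e\le(k-1)\rho_e^2$.

Suppose $\Lip(g)\le1$. Then $g$ has a $1$-Lipschitz extension to $V$, so $a^\top\Lambda(w)a\le M(w)\le(1+\delta)M(w^0)$. By the Cauchy--Schwarz inequality,
\[
|\nabla_eu|^2\le q_e\,a^\top\Lambda(w)a\le(k-1)(1+1/\delta)\rho_e^2.\qedhere
\]
\end{proof}

\subsection{The continuum limit}\label{sec:limit}
Let $d\ge2$, and let $\Omega\subset\R^d$ be bounded, open and convex. Let $x_1,x_2,\dots$ be independent samples from a probability density $p$ that is continuous and positive on $\overline\Omega$. Fix $\Gamma\subset\Omega$ and $\delta>0$. Let $\eta:[0,\infty)\to[0,\infty)$ be continuous and compactly supported, with $\eta(0)>0$. On $V_n=\{x_1,\dots,x_n\}\cup\Gamma$, with the Euclidean distance, take
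\[
w^0_{xy}=\frac1{n^2\eps_n^{d+2}}\,\eta\Big(\frac{|x-y|}{\eps_n}\Big),
\]
and let the edges be the pairs of positive weight. Assume that $\ell_n\ll\eps_n\ll1$, where $\ell_n$ is the scale in Theorem \ref{thm:GTS}. Constants may now depend on all the fixed data.

For a positive definite matrix $A$, write $|v|_A^2=v^\top Av$, and let $\Lip_A$ be the Lipschitz constant for this norm. For Lipschitz $U:\overline\Omega\to\R^{k-1}$ define
\[
F(A,U)=\theta\int_\Omega\sum_{i=1}^d|\partial_iU|_A^2\,p^2\,dx+\delta M_\infty\Lip_A(U)^2,
\]
where $\theta=\frac12\int_{\R^d}\eta(|z|)z_1^2\,dz$ and $M_\infty=\theta d\int_\Omega p^2\,dx$.

\begin{theorem}\label{thm:limit}
The functional $F(A,U)-\log\det A$ has a unique minimizer $(A_\infty,U_\infty)$ among positive definite $A$ and admissible Lipschitz $U$. Let $w_n$ be any maximizers of \eqref{eq:det} on $V_n$. Then almost surely
\[
\max_{x\in V_n}|U^{w_n}(x)-U_\infty(x)|\to0 .
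\]
By \eqref{eq:uU}, for every $g$ the estimators converge uniformly to a Lipschitz function that equals $g$ on $\Gamma$.
\end{theorem}

We use the transport method of \cite{GTS16}, which is short here because all the functions involved are uniformly Lipschitz.

\begin{lemma}\label{lem:cons}
Almost surely the following hold.
\begin{enumerate}
\item Uniformly in $x,y\in V_n$, we have $d_G(x,y)\le(1+o(1))|x-y|$.
\item If uniformly Lipschitz maps $U_n$ on $\overline\Omega$ converge uniformly to $U$, then
\[
\liminf_n\E_{w^0}(U_n)\ge\theta\int_\Omega|\nabla U|^2p^2\,dx.
\]
If $U_n=U$ for all $n$, the energies converge to the right side. In particular $M(w^0)\to M_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_n$ be the maps of Theorem \ref{thm:GTS}. Every point of $\overline\Omega$ is within $C\ell_n=o(\eps_n)$ of a sample, and points of $V_n$ at distance at most $c\eps_n$ are adjacent. For points farther apart, divide the segment between them into pieces of length between $c\eps_n/4$ and $c\eps_n/2$. Moving each division point to a nearest sample proves (1).

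For (2), the edges meeting $\Gamma$ contribute $O(1/n)$, since $O(n\eps_n^d)$ samples are adjacent to $\Gamma$. Write the rest of the energy as a double integral using $T_n$. The maps $T_n$ move points by $o(\eps_n)$, the kernel is uniformly continuous, and the $U_n$ are uniformly Lipschitz. Hence
\[
\E_{w^0}(U_n)=\frac12\int\eta(|z|)\int\Big|\frac{U_n(x+\eps_nz)-U_n(x)}{\eps_n}\Big|^2p(x)p(x+\eps_nz)\,dx\,dz+o(1),
\]
where $x$ and $x+\eps_nz$ range over $\Omega$. For each $z$, the difference quotients are bounded and converge weakly to $(\nabla U)z$ on compact subsets of $\Omega$. Weak lower semicontinuity and Fatou's lemma give the inequality. If $U_n=U$, the quotients converge almost everywhere, and dominated convergence applies. The last claim is the case where $U$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We work on the event of Lemma \ref{lem:cons}, with $n$ large. For admissible $U$ on $V_n$ put
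\[
F_n(A,U)=\sum_ew^0_e|\nabla_eU|_A^2+\delta M(w^0)\max_e\frac{|\nabla_eU|_A^2}{\rho_e^2}=\max_{w\in\W}\sum_ew_e|\nabla_eU|_A^2 .
\]
Let $U_n=U^{w_n}$ and $A_n=\Lambda(w_n)^{-1}$. By \eqref{eq:KW}, $F_n(A_n,U_n)=k-1$. Any other pair satisfies
\[
F_n(A,U)-\log\det A\ge\tr(A\Lambda(w_n))-\log\det A\ge k-1-\log\det A_n .
\]
Thus $(A_n,U_n)$ minimizes $F_n-\log\det$.

By Lemma \ref{lem:cons}, $\Lip_{A_n}(U_n)\le C$ on $V_n$. Evaluating at the labels bounds the diagonal entries of $A_n$. Comparison with a fixed admissible Lipschitz pair bounds $\det A_n$ from below. So the $A_n$ stay in a compact set of positive definite matrices. Extend $U_n$ to $\overline\Omega$ by Kirszbraun's theorem, preserving $\Lip_{A_n}$. Every subsequence then has a further subsequence along which $A_n\to A$ and $U_n\to U$ uniformly, with $U$ admissible. Lemma \ref{lem:cons} gives
\[
\liminf F_n(A_n,U_n)\ge F(A,U),\qquad\limsup F_n(A',U')\le F(A',U')
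\]
for every fixed admissible pair $(A',U')$. Hence $(A,U)$ minimizes $F-\log\det$.

It remains to prove uniqueness. The same compactness argument, with $A$ held fixed, shows that $\min_UF_n(A,U)\to\min_UF(A,U)$. The set $\W$ is compact and convex, so the minimax theorem gives
\[
\min_UF_n(A,U)=\max_{w\in\W}\tr(A\Lambda(w)),
\]
which is convex in $A$. Therefore $\min_UF(A,U)-\log\det A$ is strictly convex, and the minimizing $A$ is unique. For this $A$, the functional $F(A,\cdot)$ is strictly convex on admissible maps, since two such maps with the same gradient coincide. So $U$ is unique as well, and the whole sequence converges.
\end{proof}

\appendix
\section{Background material}\label{app}

The graphs of large girth in Section \ref{sec:reg} are supplied by a theorem of Erd\H os and Sachs.

\begin{theorem}[\cite{ES}]\label{thm:ES}
For every integer $q\ge3$ there is a connected cubic graph of girth at least $q$ with at most $2^{q+2}$ vertices.
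\end{theorem}

Section \ref{sec:limit} uses the following matching estimate of Garc\'ia Trillos and Slep\v cev.

\begin{theorem}[\cite{GTS15}]\label{thm:GTS}
Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. Let $x_1,x_2,\dots$ be independent samples from a probability measure $\mu$ on $\Omega$ whose density is bounded above and below by positive constants. Set $\ell_n=(\log n)^{3/4}n^{-1/2}$ if $d=2$, and $\ell_n=(\log n/n)^{1/d}$ if $d\ge3$. Almost surely there are maps $T_n$ pushing $\mu$ forward to $\frac1n\sum_{i\le n}\delta_{x_i}$ such that
\[
\limsup_{n\to\infty}\ \ell_n^{-1}\|T_n-\mathrm{Id}\|_{L^\infty(\Omega)}<\infty .
\]
\end{theorem}

\end{document}
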